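# Complete demixing of compressible pairs and unpaired atoms in three-species lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a balanced three-component lattice Fermi gas with a three-body constraint phase separates at strong, asymmetric attraction, in every dimension. Its ground-state energy per site is exactly that of two pure phases: the two-species attractive Hubbard model and a free gas of the third species. The result holds for the full Hamiltonian at finite coupling, and includes the regime where the pairs fill their domain only partially. No homogeneous atomic color superfluid is a ground state in the range covered.

---

Fast three-body loss in an optical lattice forbids triply occupied sites [1]. In a three-component Fermi gas this removes on-site trions and favors an atomic color superfluid (ACS), in which pairs coexist with unpaired atoms [2]. Privitera *et al.* [3] predicted that in 2D and 3D the ACS separates into a two-species superfluid and a polarized Fermi gas. Their evidence, like that for symmetric interactions [4], came from mean-field, dynamical mean-field and variational calculations. The closest rigorous results are the segregation theorems of Freericks, Lieb and Ueltschi for the Falicov–Kimball model [5] and of Ueltschi for the asymmetric Hubbard model [6]. These apply when the heavy particles are close-packed, and Ref. [6] poses the case of a partially filled heavy phase as an open question. The mixture found in Ref. [3], with pair filling about 0.75, is of this second kind.

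Here we prove complete demixing in the constrained three-species model, for both close-packed and partially filled pair phases. The pair phase is an interacting system with no known equation of state for $D\ge2$. We nevertheless recover its pressure exactly, with all virtual pair breaking included.

Below we state the result and give a simple picture of it. We then derive one estimate for the unpaired atoms and one for the pairs, combine them, and discuss experimental signatures.

***Model*** — On a cube $\Lambda\subset\mathbb Z^D$ we consider

$$
H=-J\sum_{\langle x,y\rangle,\sigma}\big(c^\dagger_{x,\sigma}c_{y,\sigma}+\text{h.c.}\big)+\sum_{x,\,\sigma<\sigma'}U_{\sigma\sigma'}\,n_{x,\sigma}n_{x,\sigma'},\tag{1}
$$

projected onto the states with $n_{x,1}n_{x,2}n_{x,3}=0$. All $U_{\sigma\sigma'}\le0$. We set $J=1$ and $U=|U_{12}|$, and write $t=1/U$ for the energy scale of pair motion.

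Let $e(n)$ be the ground-state energy per site in the thermodynamic limit, at filling $n$ for each species. Let $e_p(m)$ be the same quantity for species 1 and 2 alone, each at filling $m$, and $e_u(m)$ that for species 3 alone.

***Parameters and main result*** — We assume that, for a fixed $\delta>0$,

$$
\Delta\equiv U-|U_{13}|-|U_{23}|\ \ge\ \delta U .\tag{2}
$$

The $^6$Li ratios $41.6:25.1:6.2$ of Ref. [3] satisfy this with $\delta=0.24$. Throughout, $c$ and $C$ are positive constants depending only on $D$ and $\delta$, and $U$ exceeds such a constant. Put $\kappa=4/[(D+1)(D+2)^2]$.

**Theorem.** *For every $D\ge1$ there are constants $c_0,C_0$ such that the following holds whenever*

$$
C_0\,t^{(1+\kappa)D/(D+2)}\le n\le \tfrac12-C_0\,t^{D/(D+2)} .\tag{3}
$$

*(a) The energy is exactly*

$$
e(n)=\min_{n\le\alpha\le1-n}\Big[\alpha\,e_p\Big(\frac n\alpha\Big)+(1-\alpha)\,e_u\Big(\frac n{1-\alpha}\Big)\Big].\tag{4}
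$$

*(b) For any sequence of states whose fillings tend to $n$ and whose energy per site tends to $e(n)$,*

$$
\frac1{|\Lambda|}\sum_x\langle n_{x,3}\,n_{x+z,\sigma}\rangle\to0\qquad\text{for all }z\in\mathbb Z^D,\ \sigma=1,2 .
$$

*(c) At the minimum in (4), the pair filling $n_p=n/\alpha$ equals $1$ for $n\ge C_0t^{D/(D+2)}$ and is at most $1/2$ for $n<c_0t^{D/(D+2)}$. It takes every value in $[1/2,1]$ within the window (3).*

Since $\kappa>0$, the window contains both regimes of (c). It expands to the whole interval $(0,1/2)$ as $U\to\infty$.

***Simple picture of the demixing*** — This paragraph is heuristic and is not used in the proof. Two pure phases coexist at equal pressure, as in mean-field theory for Bose–Fermi mixtures [7]. The Fermi sea has pressure of order $k_F^{D+2}$, so it ceases to close-pack the pairs when $k_F^{D+2}\sim t$. A wall still costs it $k_F^{D+1}\gg t$ per unit area, more than the pairs can gain at an interface.

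The difficulty is that a partially filled pair phase contains rare voids of every size. If we freeze the pairs and optimize over the unpaired atoms, these voids are filled at no cost and the exact pressure is lost. We will therefore count only voids that are connected to an atom of species 3.

***Analytical approaches*** — We work with $K=H-\sum_\sigma\mu_\sigma N_\sigma$, choosing

$$
\mu_3=\mu-2D,\qquad \mu_\sigma=-|U_{\sigma3}|-\tfrac12(\Delta-\nu)\quad(\sigma=1,2),
$$

with $0<\mu<4D$ and $\nu\le2D$. A 1–2 pair then has on-site energy $-\nu$. A lone atom of species 1 or 2 costs at least $2g$, where $g=\delta U/8$, even if it shares its site with species 3.

Let $-P_p(\nu)$ and $-P_u(\mu)$ be the ground-state values of $K$ per site for species 1, 2 alone and for species 3 alone. Then $P_p\ge\nu_+=\max(\nu,0)$, and

$$
P_u=\int_k(\mu-\varepsilon_k)_+,\qquad \varepsilon_k=2\sum_i(1-\cos k_i),
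$$

where $\int_k$ is the normalized Brillouin-zone integral. Thus $P_u<2D$, and $P_u$ is comparable to $\mu^{1+D/2}$. We write $\partial A$ for the set of bonds leaving $A$. The theorem will follow from an operator inequality.

**Proposition.** *There are constants $C_1,C_2$ with the following property. Suppose that*

$$
P_p(\nu)=P_u(\mu)=P,\qquad P\ge C_2t^{1+\kappa},\qquad(4D-\mu)^{1+D/2}\ge C_1t .
$$

*Then, on cubes whose side is a multiple of a fixed integer,*

$$
K\ge-P|\Lambda|+a\,\mathcal D-C|\partial\Lambda| .\tag{5}
$$

*Here $\mathcal D\ge0$ is diagonal in the occupations and satisfies $\sum_xn_{x,3}n_{x+z,\sigma}\le C_z\mathcal D$ for $\sigma=1,2$. The numbers $a>0$ and $C_z$ do not depend on $\Lambda$.*

Let $B$ be the set of sites occupied by species 1 or 2, and let $s_x$ project onto exactly one such atom at $x$. We split $K=K_p+K_u$, where $K_u$ contains the hopping of species 3, the term $-\mu_3N_3$, and $g\sum_xs_xn_{x,3}$. A lone atom still costs at least $g$ in $K_p$.

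The operator $K_p$ conserves the positions of species 3, and $K_u$ conserves the configuration $\eta$ of species 1 and 2. In any state, therefore,

$$
\langle K_u\rangle=\mathbb E_\eta\operatorname{Tr}(h+g1_B-\mu)\gamma_\eta .\tag{6}
$$

Here $h$ is the lattice Laplacian on $\mathbb Z^D$, with symbol $\varepsilon_k$, and $\gamma_\eta$ is the one-body density matrix of species 3 conditioned on $\eta$. We used that $\gamma_\eta$ vanishes on sites holding a pair.

***Estimate for the unpaired atoms*** — We need a form of the Berezin–Li–Yau bound [8] that allows leakage out of the domain. Lattice boundary corrections to this bound originate in Refs. [5,6], and the splitting at the Fermi level below is in the spirit of Ref. [9].

Let $\Omega\subset\mathbb Z^D$ be finite and let $0\le\gamma\le1$ have finite support. Put $m=\operatorname{Tr}1_{\Omega^c}\gamma$ and $\mu_*=\min(\mu,4D-\mu)$. Let $\mathcal T$ be the part of $\operatorname{Tr}h\gamma$ carried by bonds with both ends in $\Omega^c$.

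**Lemma 1.** *(i) We have*

$$
\operatorname{Tr}(h-\mu)\gamma+gm\ge-P_u|\Omega|+\big(c\mu_*^{1+D/2}-C/g\big)|\partial\Omega| .
$$

*(ii) There is a constant $M$ such that, if $\mu\le2D$, $V\ge0$ and $M\mu m\le\mathcal T+V$, then*

$$
\operatorname{Tr}(h-\mu)\gamma+V\ge-P_u|\Omega|+c(\mathcal T+V).
$$

*Proof.* Put $F=(\mu-h)_+$, $G=(h-\mu)_+$, $\chi=1_\Omega$ and $\bar\chi=1-\chi$. With $\gamma'=\chi(1-\gamma)\chi$ and $\zeta=\gamma-\chi\gamma\chi$, we have $\chi=\gamma+\gamma'-\zeta$. Since $\operatorname{Tr}F\chi=P_u|\Omega|$,

$$
\operatorname{Tr}(h-\mu)\gamma+P_u|\Omega|=Y-\operatorname{Tr}F\zeta,\qquad Y=\operatorname{Tr}G\gamma+\operatorname{Tr}F\gamma'\ge0 .\tag{7}
$$

In the Hilbert–Schmidt norm $\|\gamma\bar\chi\|_2^2\le m$. Hence

$$
\|\zeta\|_2^2\le2m,\qquad|\operatorname{Tr}F\zeta|\le2\|\bar\chi F\chi\|_2\sqrt m+\mu m .\tag{8}
$$

The momentum kernel of $\chi$ is $\hat\chi(p-q)$. Square the identity $\chi=\gamma+\gamma'-\zeta$ for these kernels and integrate against $\min\{G(p),F(q)\}$. Using $\gamma^2\le\gamma$ and $\gamma'^2\le\gamma'$, we obtain

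$$
I\equiv\int_kw(k)|\hat\chi(k)|^2\le3Y+6\mu m,\qquad w(k)=\int_q\min\{G(q+k),F(q)\}.\tag{9}
$$

We claim that, for $k\in[-\pi,\pi]^D$,

$$
w(k)\ge c\,\mu_*^{D/2}\min(\mu_*,|k|^2).\tag{10}
$$

By particle–hole and reflection symmetry we may take $\mu\le2D$ and all $k_i\ge0$. Define $q_0\in(0,\pi/2]$ by $2D(1-\cos q_0)=\mu$, and put $\ell_i=\min(k_i,q_0)$. Consider the points $q=y-s\ell$, where $s\in[\frac12,\frac23]$ and $y$ lies on the Fermi surface with all $|y_i-q_0|\le q_0/100$.

For these points $q_i+k_i$ lies between $y_i+\ell_i/6$ and $2\pi-y_i-\ell_i/6$, so $\varepsilon_{q+k}\ge\varepsilon_{y+\ell/6}$. On $[q_0/4,5q_0/4]^D$, every $\partial_i\varepsilon$ is comparable to $q_0$. Thus $F(q)$ and $G(q+k)$ both exceed $cq_0|\ell|$, and the points $q$ fill a volume of at least $cq_0^{D-1}|\ell|$. Since $q_0^2$ is comparable to $\mu$, this proves (10).

For any Fourier multiplier $f$ we also have

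$$
\|\bar\chi f\chi\|_2^2\le\|[f,\chi]\|_2^2=\int_k|\hat\chi(k)|^2\int_q|f(q+k)-f(q)|^2 .\tag{11}
$$

(i) Since $\int_k\varepsilon_k|\hat\chi|^2=|\partial\Omega|$, Eqs. (10) and (11) give $I\ge c\mu_*^{1+D/2}|\partial\Omega|$ and $\|\bar\chi F\chi\|_2^2\le C|\partial\Omega|$. Insert these in (7)–(9). The claim follows from $3\mu\le g/2$ and $C\sqrt{m|\partial\Omega|}\le gm/2+C'|\partial\Omega|/g$.

(ii) Suppose that $f$ is supported in $\{\varepsilon_q\le3\mu\}$, is bounded by $A$, and has Lipschitz constant at most $CA/\sqrt\mu$. Then (10) and (11) give $\|\bar\chi f\chi\|_2^2\le CA^2I/\mu$. As $|\nabla\varepsilon|\le2\sqrt\varepsilon$, this applies to $F$ with $A=\mu$.

It also applies, with $A=\sqrt{3\mu}$, to $f_i=\nabla_i\phi(h)$. Here $\nabla_i$ is the lattice gradient, and $\phi$ equals $1$ below $2\mu$, vanishes above $3\mu$, and is linear in between. Write $\nabla_i=\nabla_i(1-\phi)+f_i\chi+f_i\bar\chi$. Since $h(1-\phi)^2\le2G$,

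$$
\mathcal T\le\sum_i\|\bar\chi\nabla_i\gamma^{1/2}\|_2^2\le C(\operatorname{Tr}G\gamma+I+\mu m)\le C(Y+\mu m).
$$

For large $M$, the hypothesis now gives $\mu m\le C(Y+V)/M$. By (8) and (9),

$$
|\operatorname{Tr}F\zeta|\le C\sqrt{I\mu m}+\mu m\le CM^{-1/2}(Y+V).
$$

Hence $Y+V-\operatorname{Tr}F\zeta\ge\frac12(Y+V)\ge c(\mathcal T+V)$, and (7) gives the claim. ∎

***Estimate for the pairs*** — Fix the positions of species 3, and let $\tau_b$ be the hopping of species 1 and 2 across a bond $b=\langle x,y\rangle$. It has norm at most 2 and flips both $s_x$ and $s_y$. It vanishes outside the range of $o_b$, the projector onto configurations where $b$ touches $B$. With $g'=g/(8D)$, the Cauchy–Schwarz inequality gives

$$
\pm\tau_b\ge-g's_y-Ct\,o_b\tag{12}
$$

for either end $y$. A bond can thus be removed at a cost of order $t$, using only the lone-atom energy at one end.

Among configurations with $s_x=s_y=0$, the operator $\tau_b$ acts only on a pair next to a site outside $B$. The same argument gives $\tau_b\ge-(g'+2)(s_x+s_y)-Ct\,1[b\in\partial B]$. Summing over bonds,

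$$
K_p\ge-\nu_+|B|+\frac g2\sum_xs_x-Ct\,|\partial_\Lambda B|,\tag{13}
$$

where $\partial_\Lambda B$ contains the bonds of $\partial B$ inside $\Lambda$.

Since $|\partial_\Lambda B|\le2D|\Lambda\setminus B|$, Eq. (13) shows that $P_p(\nu)=\nu$ for $\nu\ge Ct$. A particle–hole transformation, combined with the exchange $1\leftrightarrow2$, gives

$$
P_p(\nu)=\nu+P_p(-\nu).\tag{14}
$$

In particular $P_p(\nu)=0$ for $\nu\le-Ct$.

For a finite set $A$, let $K_A$ be the part of $K_p$ supported in $A$, with the lone-atom energy lowered by $g/4$ on sites that have a neighbor outside $A$. Let $N_A$ count the atoms of species 1 and 2 in $A$.

**Lemma 2.** *Let $|\nu|\le Ct$. Then $K_A\ge-CtN_A$. If $A$ contains no atom of species 3, then also $K_A\ge-P_p|A|-Ct|\partial A|$.*

*Proof.* Applying (12) to every bond uses at most $g/4$ of the lone-atom energy per site, and gives the first bound.

For the second, apply (12) only to bonds touching the boundary layer of $A$, with $y$ in that layer. At a cost $Ct|\partial A|$, this leaves the unmodified Hubbard Hamiltonian on the interior $A'$, where $|\partial A'|\le2D|\partial A|$. Call its ground-state energy $E(A')$.

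Embed $A'$ in a large torus. Let $\omega$ be the uniform mixture of the two-species ground states there, with energy $-\tilde P\le0$ per site. Summing (12) and using translation invariance gives $g\,\omega(s_x)\le Ct$. Then (12) gives $|\omega(\tau_b)|\le Ct$.

Now replace $\omega$ inside $A'$ by a ground state of $A'$ with definite particle number. The hopping across $\partial A'$ has zero expectation in this product state, and the total energy cannot decrease. Therefore

$$
E(A')\ge-\tilde P|A'|+\tfrac12\sum_{b\in\partial A'}\omega(\tau_b)\ge-\tilde P|A'|-Ct|\partial A'| .
$$

Letting the torus grow gives $\tilde P\to P_p\ge0$, which proves the bound. ∎

***Results for close-packed pairs*** — We first prove the Proposition for $\mu_*^{1+D/2}\ge C_1t$, following the strategy of Ref. [6]. Apply Lemma 1(i) to (6) with $\Omega=\Lambda\setminus B$, and add (13). Since $\nu_+\le P$, for large $C_1$ we obtain

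$$
K\ge-P|\Lambda|+\frac g2\sum_xs_x+t\,|\partial_\Lambda B| .
$$

Take $\mathcal D=\sum_xs_x+|\partial_\Lambda B|$. If $x$ holds species 3 and $x+z\in B$, then either $s_x=1$ or a shortest path from $x$ to $x+z$ crosses $\partial_\Lambda B$. This gives the required bound on the correlations.

***Results for compressible pairs*** — In the remaining case $\mu^{1+D/2}<C_1t$. Thus $p\equiv P/t$ satisfies $C_2t^\kappa\le p\le C$, and $|\nu|\le Ct$. We choose in turn

$$
\theta=cp,\qquad r=\lceil C\theta^{-1/2}\rceil,\qquad R=2r+1,\qquad L=\lceil CR^D/p\rceil,\qquad\lambda=cL^{-D-1},
$$

with each constant small or large enough for the steps below.

We have $L\le Cp^{-(D+2)/2}$. By the definition of $\kappa$, the product $L^{D+1}t^{2/(D+2)}$ can be made as small as we wish by increasing $C_2$. Since $2(2D+1)\le(D+1)(D+2)$, the same holds for $tL^{2D+1}$. We may therefore assume

$$
\lambda\ge M\mu,\qquad\lambda\ge CtL^D,\tag{15}
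$$

with $C$ as large as needed.

Divide $\Lambda$ into blocks $Q$ of side $L$, with distances between blocks measured in the maximum norm. We classify them by $N_Q$:

- A block is *empty* if $N_Q=0$, and *occupied* otherwise.
- An occupied block is *sparse* if $N_Q<\theta L^D$, and *dense* otherwise.
- An empty block is *clear* if it has no occupied block within distance 1.

Next we explore outward from species 3, as one explores a cluster in percolation. Every block containing species 3 is *active*. Recursively, every non-dense block within distance $R$ of an active block is active. Let $\Gamma$ be the set of blocks within distance $R$ of an active block. Two properties follow directly:

- Changing the numbers $N_Q$ outside $\Gamma$ changes neither the active blocks nor $\Gamma$.
- Every block of $\Gamma$ that is not active is dense and contains no atom of species 3.

Call an active block a *defect* if it is not clear. Let $a_e,a_s,a_d,a_c$ count the active blocks that are empty, sparse, dense and clear, respectively. The number of defects is

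$$
\mathcal D=a_e-a_c+a_s+a_d .
$$

Follow a shortest block path from an active block to an occupied one. Either the starting block is occupied, or the last empty block before the first occupied one is active and not clear. In both cases the path contains a defect. This proves $\sum_xn_{x,3}n_{x+z,\sigma}\le C_z\mathcal D$. It also shows that the number $n_\Gamma$ of occupied blocks in $\Gamma$ satisfies

$$
n_\Gamma\le(2R+1)^D\,\mathcal D .\tag{16}
$$

*Energy of the pairs.* Fix the positions of species 3. Call a bond *cut* if it joins two different blocks, at least one of which is in $\Gamma$. A hop across an uncut bond leaves $\Gamma$ unchanged, so the bond stays uncut. As $\tau_b$ is Hermitian, it commutes with the projector onto "$b$ is cut". We can therefore multiply (12) by this projector and remove the hopping on all cut bonds.

A block of $\Gamma$ adjacent to the unexplored region $A=\Lambda\setminus\Gamma$ is not active, hence dense. So every cut bond with $o_b=1$ touches an occupied block of $\Gamma$. The terms $Ct\,o_b$ total at most $CtL^{D-1}n_\Gamma$, and

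$$
|\partial A|\le2DL^{D-1}n_\Gamma+|\partial\Lambda| .
$$

The remaining operator conserves $\Gamma$ and the numbers $N_Q$ for $Q\in\Gamma$. For fixed values of these, it is bounded below by $K_A+\sum_{Q\in\Gamma}K_Q$. Lemma 2 bounds each piece from below:

| Piece | Lower bound |
|---|---|
| Unexplored region $A$ | $-P\lvert A\rvert-Ct\lvert\partial A\rvert$ |
| Empty block | $0$ |
| Sparse block | $-Ct\theta L^D\ge-\frac12PL^D$ |
| Dense, not active | $-PL^D-CtL^{D-1}$ |
| Dense and active | $-CtL^D$ |

Adding these bounds gives

$$
K_p\ge-P|\Lambda|+PL^D\big(a_e+\tfrac12a_s\big)-CtL^Da_d-CtL^{D-1}n_\Gamma-Ct|\partial\Lambda| .\tag{17}
$$

*Energy of the unpaired atoms.* Now fix $\eta$, write $\gamma=\gamma_\eta$, and lower $g$ to $1$ in (6). For a set $S$ of sites define

$$
\mathcal E_S(u)=\sum_{\langle x,y\rangle\subset S}|u_x-u_y|^2+\sum_{x\in B\cap S}|u_x|^2 .
$$

Let $Q^+$ be the cube of $3^D$ blocks centered on $Q$. We have

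$$
\sum_{x\in Q^+}|u_x|^2\le CL^{D+1}\mathcal E_{Q^+}(u)\quad\text{for occupied }Q,\tag{18}
$$

$$
\sum_{x\in Q}|u_x|^2\le C\theta^{-1}L^2\mathcal E_Q(u)\quad\text{for dense }Q.\tag{19}
$$

For (18), join each site to a point of $B\cap Q$ by a path of length at most $2DL$ and use Cauchy–Schwarz. For (19), let $\bar u$ be the mean of $u$ on $Q$. Combine the Neumann bound $\|u-\bar u\|^2\le L^2\mathcal E_Q(u)$ with

$$
\tfrac12\theta L^D|\bar u|^2\le2\sum_{x\in B\cap Q}|u_x|^2+2\|u-\bar u\|^2 .
$$

Group the non-dense blocks into clusters $j=1,2,\dots$ by linking those within distance $R$. Let $\mathcal N_j$ be the $r$-block neighborhood of cluster $j$. These neighborhoods are disjoint and not adjacent.

Let $d(x)$ be the maximum-norm distance in sites from $x$ to the non-dense blocks, and set

$$
\vartheta(x)=\frac\pi2\min\Big\{1,\frac{(d(x)-1)_+}{rL-1}\Big\},\qquad\chi_0=\sin\vartheta,\qquad\chi_j=1_{\mathcal N_j}\cos\vartheta .
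$$

Then $\sum_{j\ge0}\chi_j^2=1$, and within $\Lambda$ these functions vary only across bonds whose ends lie in dense blocks. Put $\gamma_j=\chi_j\gamma\chi_j$, and let $m_d$ be the trace of $\gamma$ over the dense blocks. The standard IMS localization formula [10] gives

$$
\operatorname{Tr}(h+1_B-\mu)\gamma\ge\sum_{j\ge0}\operatorname{Tr}(h+1_B-\mu)\gamma_j-\frac C{(rL)^2}\,m_d .\tag{20}
$$

For $j\ge1$, let $q_j$ be the probability, given $\eta$, that $\mathcal N_j$ contains an atom of species 3. The occupation of any normalized orbital supported in $\mathcal N_j$ is at most $q_j$. Hence

$$
0\le\gamma_j\le q_j .
$$

This is what prevents unoccupied voids from contributing. Let $\Omega_j$ be the union of the clear blocks of cluster $j$, and set $q_0=1$, $\Omega_0=\emptyset$.

Every site in the support of $\gamma_j$ outside $\Omega_j$ lies in $Q^+$ for some occupied $Q$. These cubes avoid $\Omega_j$ and overlap at most $3^D$ times. Let $\mathcal E_j$ be the form $\mathcal E_{\Omega_j^c}$ evaluated in $\gamma_j$. Then (18) gives

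$$
\mathcal E_j\ge\lambda\operatorname{Tr}1_{\Omega_j^c}\gamma_j .
$$

By (15), Lemma 1(ii) applies to $\gamma_j/q_j$ with $V=\operatorname{Tr}1_B\gamma_j/q_j$, whenever $q_j>0$. It yields

$$
\operatorname{Tr}(h+1_B-\mu)\gamma_j\ge-q_jP|\Omega_j|+c\,\mathcal E_j ,
$$

and this is trivial for $q_j=0$.

By (18) and (19), $\sum_j\mathcal E_j$ is at least $\lambda m_d$ and at least $c\theta L^{-2}m_d$. Half of this gain absorbs the error in (20), by the choice of $r$.

If $\mathcal N_j$ contains an atom of species 3, the whole of cluster $j$ is active. Consequently $\mathbb E_\eta\sum_jq_j|\Omega_j|\le L^D\langle a_c\rangle$. Each active dense block contains species 3, so $\mathbb E_\eta m_d\ge\langle a_d\rangle$. We conclude that

$$
K_u\ge-PL^Da_c+c\lambda\,a_d .\tag{21}
$$

Adding (17) and (21), and using (15) and (16), gives

$$
K\ge-P|\Lambda|+\Big[\tfrac12PL^D-CtL^{D-1}(2R+1)^D\Big]\mathcal D-Ct|\partial\Lambda| .
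$$

The bracket is at least $PL^D/4$ by the choice of $L$. This proves the Proposition. ∎

***Equilibrium mixture*** — It remains to return to fixed fillings. Since $\mu_1\ne\mu_2$ in general, we use Grover's spin-gap theorem [11, Eq. (10)], in the following form. Consider the attractive Hubbard model with unit hopping on a finite graph of degree at most $Z$, with $U>2(1+\sqrt2)Z$. At any common chemical potential, the lowest energy at given $N_1-N_2$ exceeds that at $N_1=N_2$ by at least

$$
|N_1-N_2|\sqrt{(U/2-Z)^2-2Z^2}.
$$

Here $Z=2D$, and (2) gives $|\mu_1-\mu_2|/2\le(1-\delta)U/2$. For large $U$ the pure pair phase is therefore unpolarized, so

$$
P_p(\nu)=\max_m\,[(\mu_1+\mu_2)m-e_p(m)] .
$$

For each $P\in(0,2D)$, solve $P_p(\nu)=P_u(\mu)=P$. Let $n_u=P_u'(\mu)$, and let $n_p$ be any subgradient of the convex function $P_p$ at $\nu$. The points $(n_p,n_u)$ form a continuous nondecreasing curve. Along it $n_u$ runs from $0$ to $1$, and $n_p=1$ once $P\ge Ct$. Every $n\in(0,1/2)$ can thus be written as

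$$
\frac1n=\frac1{n_p}+\frac1{n_u},\qquad\text{with }\alpha=\frac n{n_p}=1-\frac n{n_u}.
$$

We check the hypotheses of the Proposition. Since $n\le n_u\le CP^{D/(D+2)}$, the lower limit in (3) gives $P\ge C_2t^{1+\kappa}$ for large $C_0$. The condition on $4D-\mu$ is automatic if $\mu\le2D$. If $\mu>2D$, then $n_p=1$ and

$$
1-2n\le1-n_u\le C(4D-\mu)^{D/2},
$$

so it follows from the upper limit in (3).

Equation (5) now gives $e(n)\ge-P+n\sum_\sigma\mu_\sigma$. Cubes of other sizes differ only by a boundary layer. Placing the two pure phases side by side, with volume fractions $\alpha$ and $1-\alpha$, attains this value. Every other fraction also gives an upper bound on $e(n)$, which proves (a). The minimizer is unique because $e_u$ is strictly convex.

For the states in (b), Eq. (5) forces $\langle\mathcal D\rangle/|\Lambda|\to0$, which proves (b).

For (c), the condition $n\ge C_0t^{D/(D+2)}$ gives $P\ge Ct$, and so $n_p=1$. Conversely, if $n_p>1/2$, then $\nu\ge0$ by (14) and convexity. At $\nu=0$, one pair on two sites has energy $\frac12(U-\sqrt{U^2+16})$. Tiling the lattice with such dimers gives $P\ge P_p(0)\ge t$. Hence

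$$
n\ge\tfrac12\min(n_p,n_u)\ge c_0t^{D/(D+2)} .
$$

Continuity of the curve supplies the intermediate fillings, completing the proof of the theorem. ∎

***Experimental signatures*** — Decompose a translation-invariant ground state into ergodic components. Almost every component saturates the bulk term of (5), so it satisfies $\langle n_{x,3}n_{x+z,\sigma}\rangle=0$. Averaging over $z$ shows that it contains either no species 3 or no species 1 and 2. A homogeneous balanced ACS is therefore excluded.

The components containing species 3 are free Fermi seas, with total weight $1-\alpha$. A time-of-flight measurement of this species thus has the exact distribution

$$
n_3(k)=(1-\alpha)\,\Theta(\mu-\varepsilon_k),
$$

whose radius is set by $n_u=n/(1-\alpha)$ rather than by $n$. The energy (4) is independent of $U_{13}$ and $U_{23}$. By (b), the residual three-body loss also has a vanishing rate per site in the ground state, since it requires all three species within a fixed distance.

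Our results concern $T=0$ and the thermodynamic limit. We identify the pair phase with the attractive Hubbard ground state, but do not prove that it has superfluid long-range order. The constants have not been evaluated, so the theorem covers the Lithium interaction ratios in sufficiently deep lattices, not the specific value $U=41.6J$.

Some upper limit in (3) is necessary. At $n=1/2$, Eq. (4) gives $-U/2$, whereas a product of two-site ground states, each holding one atom of every species, has strictly lower energy. The lower limit is probably not optimal: the mean-field estimate of Ref. [3] places the onset of mixing in 3D at $n\sim(J/U)^3$.

---

[1] A. J. Daley, J. M. Taylor, S. Diehl, M. Baranov, and P. Zoller, Phys. Rev. Lett. **102**, 040402 (2009).

[2] A. Kantian, M. Dalmonte, S. Diehl, W. Hofstetter, P. Zoller, and A. J. Daley, Phys. Rev. Lett. **103**, 240401 (2009).

[3] A. Privitera, I. Titvinidze, S.-Y. Chang, S. Diehl, A. J. Daley, and W. Hofstetter, Phys. Rev. A **84**, 021601 (2011), arXiv:1010.0114.

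[4] I. Titvinidze *et al.*, New J. Phys. **13**, 035013 (2011).

[5] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).

[6] D. Ueltschi, J. Stat. Phys. **116**, 681 (2004), arXiv:math-ph/0311049.

[7] L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053605 (2000).

[8] F. A. Berezin, Izv. Akad. Nauk SSSR Ser. Mat. **36**, 1134 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983). For recent continuum refinements see Y. Wang and H. Xie, arXiv:2611.01741.

[9] R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Duke Math. J. **162**, 435 (2013).

[10] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[11] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.
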